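\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\allowdisplaybreaks

\title[Non-uniqueness for supercritical heat equations]{Non-uniqueness for supercritical heat equations with and without noise: the full range of exponents}
\author{Claude}
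\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mild solutions of the focusing heat equation
\[
\partial_tu-\Delta u=|u|^{p-1}u
\]
are known to be non-unique in $L^q(\R^d)$, $1\le q<q_c=d(p-1)/2$, when $p$ lies below the Joseph--Lundgren exponent. Luongo showed that this survives an additive noise which is radial and regular in space. We prove non-uniqueness for all $d$, $p$ and $q$ with $1\le q<q_c$. From the Joseph--Lundgren exponent on, this is new also without noise. The noise needs no symmetry: its stochastic convolution only has to be continuous in $L^q$ and to take values in some $L^r$ with $r>q_c$, $r\ge p$. For a dense set of initial data we obtain a continuum of adapted solutions with mutually singular laws. If $2p\le q<q_c$, the threshold $q_c$ for the noise cannot be lowered, since existence may then fail for every datum. The main step is the construction of a positive self-similar solution, in general strongly anisotropic, whose principal eigenvalue is zero.
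\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $d\ge1$ and $p>1$. We study the initial value problem
\begin{equation}\label{heat}
\begin{cases}
\partial_tu-\Delta u=|u|^{p-1}u,\\
u(0)=u_0,
\end{cases}
\end{equation}
for real-valued functions on $\R^d$, together with its perturbations by additive noise. We use the notion of solution of \cite{GHLL,Luo}.

\begin{definition}
A \emph{mild $L^q$-solution} of \eqref{heat} on $[0,T]$ is an element of $C([0,T];L^q(\R^d))\cap L^p_{loc}((0,T)\times\R^d)$ which satisfies the equation in distributions and equals $u_0$ at $t=0$.
\end{definition}

The scaling of \eqref{heat} singles out the exponents
\[
m:=\frac2{p-1},\qquad q_c:=\frac{d(p-1)}2=\frac dm .
\]
By results of Weissler \cite{Wei} and Brezis and Cazenave \cite{BC}, local mild $L^q$-solutions exist and are unique if $q>q_c$, $q\ge p$, or if $q\ge q_c$, $q>p$. The supercritical range $1\le q<q_c$ is non-empty exactly when $p>1+\frac2d$, that is, when $m<d$. We assume this throughout.

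Haraux and Weissler \cite{HW} proved non-uniqueness from the zero datum for $1\le q<q_c$ when $(d-2)p<d+2$. Several solutions issuing from a datum homogeneous of degree $-m$ were found in \cite{GV,SW,Nai}; see \cite{HM} for nonlinearities without scale invariance. Following the program of Jia and \v Sver\'ak \cite{JS}, Glogi\'c, Hofmanov\'a, Lange and Luongo \cite{GHLL} obtained non-uniqueness in $L^q(\R^d)$ for $d\ge3$, $1\le q<q_c$ and $p<p_{JL}$, where
\[
p_{JL}:=\infty\quad\text{if }d\le10,\qquad p_{JL}:=1+\frac4{d-4-2\sqrt{d-1}}\quad\text{if }d\ge11 .
\]
The doubly critical case $q=q_c=1$ was settled recently by Torebek \cite{Tor}. None of these non-uniqueness results reaches $p\ge p_{JL}$. The proof in \cite{GHLL} starts from a linearly unstable radial self-similar solution, and the same paper shows that there is no such solution for $p\ge p_{JL}$.

Luongo \cite{Luo} asked whether noise restores uniqueness. He considered
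\begin{equation}\label{sheat}
\begin{cases}
du=(\Delta u+|u|^{p-1}u)\,dt+dW_t,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $W$ is an infinite dimensional Brownian motion. Mild solutions of \eqref{sheat} are defined by subtracting the stochastic convolution $z(t)=\int_0^te^{(t-s)\Delta}dW_s$; see Definition \ref{def:mild}.

\begin{theorem}[{\cite[Theorem 1.3]{Luo}}]\label{thm:luongo}
Let $d\ge3$, $1+\frac2d<p<p_{JL}$ and $1\le q<q_c$. Let $W$ take values in the radial functions of $W^{s,q}(\R^d)$, where $s=\big(\frac dq\big(1-\frac{2q}{p(p-1)(d+2q)}\big)-1\big)\vee0$. Then some $u_0\in L^q(\R^d)$ gives rise to two mild $L^q$-solutions of \eqref{sheat} up to a positive stopping time.
\end{theorem}

\subsection{The case of subcritical noise}
Our main result covers the whole supercritical range. Its hypothesis on the noise, Assumption \ref{ass}, is that $z$ has continuous paths in $L^q$ and that $z(1)\in L^r$ for some $r>q_c$ with $r\ge p$. The choice $W=0$ is allowed.

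\begin{theorem}\label{thm:main}
Let $d\ge1$ and $p>1+\frac2d$. There is a function $u_*$, depending only on $d$ and $p$ and comparable to $|x|^{-m}\one_{\{|x|<1\}}$, with the following property. Let
\[
1\le q<q_c<r<\infty,\qquad r\ge p,
\]
let $W$ satisfy Assumption \ref{ass}, and let $v_0$ be an $\mathcal F_0$-measurable random variable with values in $L^q\cap L^r(\R^d)$. Then there are a stopping time $0<\cT\le1$ and mild $L^q$-solutions $u_\theta$, $\theta\in[0,1]$, of \eqref{sheat} on $[0,\cT]$, all with initial datum $u_0=u_*+v_0$, such that the laws of the processes $u_\theta(\cdot\wedge\cT)$ on $C([0,1];L^q(\R^d))$ are mutually singular.

If $W=0$ and $v_0\ge0$, these solutions are positive and bounded at every positive time.
\end{theorem}

In particular, uniqueness for \eqref{heat} fails in every supercritical Lebesgue space, even among positive solutions that are classical for $t>0$. For \eqref{sheat}, pathwise uniqueness and uniqueness in law both fail.

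\begin{remark}
The hypothesis of Theorem \ref{thm:luongo} gives $z\in C([0,1];L^q\cap L^{pq_c})$, see \cite[Section 2.2]{Luo}, so it implies ours. Assumption \ref{ass} also holds for every Brownian motion with values in $W^{-s,q}\cap W^{-s,r}$, $s<1$. For $d=1$ this includes space-time white noise multiplied by a spatial cut-off.
\end{remark}

\begin{remark}
The data $u_*+v_0$ are dense in $L^q$. Taking $v_0$ Gaussian, we get Gaussian measures of full support in $L^q$ for which almost every datum has a continuum of solutions. This is compatible with the almost sure well-posedness result \cite[Theorem 1.5]{Luo}, which concerns centered measures and a smaller class of solutions. In general, the dense set cannot be replaced by all of $L^q$; see Remark \ref{rem:zero}.
\end{remark}

Theorem \ref{thm:main} rests on a new self-similar solution $t^{-m/2}\bar U(x/\sqrt t)$ of \eqref{heat}. Its profile $\bar U$ is called an \emph{expander}. Put $L_0=\Delta+\frac12\xi\cdot\nabla+\frac m2$, and let $\lambda_d(V)$ be the largest eigenvalue of $L_0+V$ in $L^2(\R^d,e^{|\xi|^2/4}d\xi)$.

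\begin{theorem}\label{thm:expander}
Let $d\ge1$ and $p>1+\frac2d$. There is a smooth function $\bar U$ on $\R^d$, comparable to $(1+|\xi|)^{-m}$, such that
\[
L_0\bar U+\bar U^p=0,\qquad \lambda_d(p\bar U^{p-1})=0 .
\]
\end{theorem}

To construct $\bar U$ for large $p$, we split $x=(y,\zeta)\in\R^k\times\R^{d-k}$, with $k$ chosen so that radial expanders $Q$ in $\R^k$ are positive and can be arbitrarily unstable. The cylindrical solution $t^{-m/2}Q(y/\sqrt t)$ has a datum which is singular along a subspace, and is locally in $L^q$ only for $q<k/m$. We remove this singularity away from the origin by a slowly varying shift in time:
\begin{equation}\label{ansatz}
(t+\eps|\zeta|^2)^{-m/2}\,Q\Big(\frac y{\sqrt{t+\eps|\zeta|^2}}\Big).
\end{equation}
This function is still self-similar. Inverting the linearized operator costs a fixed power of $\eps$, which we pay for by first correcting \eqref{ansatz} to high order.

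A profile of the shape \eqref{ansatz} was used by Merle, Rapha\"el and Szeftel \cite{MRS} to lift a self-similar blow-up solution to one more dimension. That a thin geometry can produce low-dimensional behavior in high dimension is known for the Gelfand problem \cite{DD}. The passage from an expander to non-uniqueness follows the scheme of \cite{JS,GHLL,Luo}. The last two papers need a positive eigenvalue which is small in terms of $r$. A zero eigenvalue serves all $r>q_c$ at once, and the instability then comes from the convexity of $u^p$. A neutral mode, at the zero profile, also drives the construction in \cite{Tor}.

\subsection{The case of rougher noise}
It is suggested in \cite{Luo} that a rougher noise might restore uniqueness. Theorem \ref{thm:main} rules this out as long as $z$ is subcritical. The next result shows that, below this level of integrability, there may be no solution at all.

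\begin{theorem}\label{thm:rough}
Let $1\le q<q_c$.
\begin{enumerate}
\item[(i)] Suppose that $q_c<p$. If \eqref{sheat} has a mild $L^q$-solution on $[0,\cT]$, then almost surely $z(t)\in L^p_{loc}(\R^d)$ for almost every $t\in(0,\cT)$.
\item[(ii)] Suppose that $q\ge2p$. There is a noise $W$ such that $z$ has paths in $C([0,1];L^r)$ for every $1\le r<q_c$, and such that for no $u_0\in L^q$ does \eqref{sheat} have a mild $L^q$-solution on an interval $[0,\cT]$ with $\mathbb P(\cT>0)>0$.
\end{enumerate}
\end{theorem}

Thus for $q_c<p$ the local integrability required by Assumption \ref{ass} with $r=p$ is necessary. For $2p\le q<q_c$, a range which is non-empty whenever $p\ge p_{JL}$, the threshold $q_c$ is sharp. We do not decide the endpoint $r=q_c\ge p$, nor whether (ii) extends to $q<2p$.

\subsection{Plan of the paper}
Section \ref{sec:prelim} contains the assumptions on the noise and two forms of the maximum principle. Theorems \ref{thm:expander}, \ref{thm:main} and \ref{thm:rough} are proved in Sections \ref{sec:expander}, \ref{sec:nonunique} and \ref{sec:rough}, respectively.

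\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation and Conventions}
We write
\[
f(u)=|u|^{p-1}u,\qquad \jx=(1+|\xi|^2)^{1/2},\qquad \rho(\xi)=e^{|\xi|^2/4},
\]
and we often use the identity $pm=m+2$. The ball of radius $R$ about the origin is $B_R$. The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Elliptic equations and inequalities are understood almost everywhere, for functions lying in $W^{2,s}_{loc}$ for all finite $s$.

\subsection{Assumptions on the noise}\label{sec:noise}
Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions. Let $W$ be an $(\mathcal F_t)$-Brownian motion with values in $\mathscr S'(\R^d)$, and put $z(t)=\int_0^te^{(t-s)\Delta}dW_s$. Whenever we speak of mild $L^q$-solutions, it is understood that $z$ has paths in $C([0,1];L^q)$.

\begin{definition}\label{def:mild}
Let $\cT\le1$ be a stopping time. A \emph{mild $L^q$-solution} of \eqref{sheat} on $[0,\cT]$ is a progressively measurable $L^q$-valued process $u$ such that, almost surely, $u\in C([0,\cT];L^q)\cap L^p_{loc}((0,\cT)\times\R^d)$, $u(0)=u_0$, and $(\partial_t-\Delta)(u-z)=f(u)$ in distributions on $(0,\cT)\times\R^d$.
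\end{definition}

\begin{assumption}\label{ass}
Almost surely, $z\in C([0,1];L^q(\R^d))$ and $z(1)\in L^r(\R^d)$.
\end{assumption}

For $t\le1$, the variable $z(1)$ is the sum of two independent centered Gaussian variables, one of which has the law of $z(t)$. Jensen's inequality and Fernique's theorem give $\mathbb E\norm{z(t)}_{L^r}^a\le\mathbb E\norm{z(1)}_{L^r}^a<\infty$. Hence Assumption \ref{ass} implies
\begin{equation}\label{zreg}
z\in L^a(0,1;L^r)\quad\text{for all }1\le a<\infty,\quad\mathbb P\text{-a.s.}
\end{equation}
To check the assumption one can use the formula
\[
z(t)=e^{t\Delta}W_t+\int_0^t\Delta e^{(t-\sigma)\Delta}(W_\sigma-W_t)\,d\sigma .
\]
If $W$ takes values in $W^{-s,c}$, with $0<s<1$ and $1\le c<\infty$, its paths are H\"older continuous in that space with some exponent larger than $s/2$. The smoothing estimates for $e^{t\Delta}$ then give $z\in C([0,1];L^c)$.

\subsection{Similarity variables}
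The substitution $u(t,x)=t^{-m/2}U(\tau,\xi)$, $\tau=\ln t$, $\xi=x/\sqrt t$, turns \eqref{heat} into
\begin{equation}\label{sim}
\partial_\tau U=L_0U+f(U).
\end{equation}
We have $L_0\rho^{-1}=\frac{m-d}2\rho^{-1}$ and, for every real $b$,
\begin{equation}\label{powers}
\begin{aligned}
L_0\jx^{-b}&=\Big(\frac{m-b}2+O(\jx^{-2})\Big)\jx^{-b},\\
L_0\big(\rho^{-1}\jx^{b-d}\big)&=\Big(\frac{m-b}2+O(\jx^{-2})\Big)\rho^{-1}\jx^{b-d}.
\end{aligned}
\end{equation}
For bounded continuous $V$,
\begin{equation}\label{rayleigh}
\lambda_d(V)=\sup\Big\{\int\Big(\big(\tfrac m2+V\big)\varphi^2-|\nabla\varphi|^2\Big)\rho\ :\ \varphi\in C_c^\infty(\R^d),\ \int\varphi^2\rho=1\Big\}.
\end{equation}
Multiplication by $\rho^{1/2}$ conjugates $L_0+V$ to the Schr\"odinger operator $\Delta-\frac{|\xi|^2}{16}-\frac d4+\frac m2+V$. This gives three standard facts.
\begin{enumerate}
\item[(F1)] The eigenvalue $\lambda_d(V)$ has an eigenfunction $\phi$ with $0<\phi\lesssim\rho^{-1/2}$. Moreover, $\lambda_d(0)=\frac{m-d}2$.
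\item[(F2)] If $V$ depends only on the first $k$ variables, then $\lambda_d(V)=\lambda_k(V)-\frac{d-k}2$.
\item[(F3)] If the $V_j$ are uniformly bounded and converge locally uniformly to $V$, then $\lambda_d(V_j)\to\lambda_d(V)$. Indeed, $\int|\xi|^2\phi_j^2\rho$ is bounded for the normalized eigenfunctions.
\end{enumerate}

\begin{lemma}\label{lem:mp}
Let $V$ be bounded and continuous, and put $L=L_0+V$.
\begin{enumerate}
\item[(a)] Suppose that $\Theta>0$ is smooth and that $L\Theta\le0\le Lh$ outside $B_R$. If $h\le0$ on $\partial B_R$ and $h/\Theta\to0$ at infinity, then $h\le0$ outside $B_R$.
\item[(b)] Suppose that $\lambda_d(V)=0$ and that $|h|\lesssim\jx^{-b}$ for some $b>m+2\limsup_{|\xi|\to\infty}V$. If $Lh$ does not change sign on $\R^d$, then $h$ is a multiple of $\phi$. In particular, $Lh=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $h/\Theta$ is a subsolution of an elliptic operator with zeroth order coefficient $L\Theta/\Theta\le0$. So (a) follows from the maximum principle.

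For (b) we may assume $Lh\ge0$. Take $\Theta=\jx^{-b'}$ with $b'$ slightly smaller than $b$. By \eqref{powers}, $L\Theta\le0$ outside some $B_R$. Let $c=\max_{\overline B_R}h/\phi$. Then $h-c\phi\le0$ in $\overline B_R$, and hence everywhere by (a). This non-positive subsolution vanishes at some point, so it vanishes identically by the strong maximum principle.
\end{proof}

\section{Construction of a Neutral Expander}\label{sec:expander}

Throughout this section,
\[
k=\min\{d,\lceil2m+2\rceil\},\qquad n=d-k,\qquad \xi=(y,\zeta)\in\R^k\times\R^n .
\]
In this section only, $r$ stands for $|y|$, and a dot stands for $r\frac d{dr}$.

\subsection{Radial expanders in dimension $k$}

\begin{lemma}\label{lem:ode}
Let $a>0$, and let $G\in C^2(\R^k)$ be a radial solution of
\[
\Delta G+\tfrac12y\cdot\nabla G+\tfrac a2G+VG=F,
\]
where $V$ and $F$ are radial, $|V|\le M\jy^{-2}$, $|F|\le M\jy^{-a-2}$ and $|G(0)|\le M$. Then $|G|\le C\jy^{-a}$ with $C=C(a,k,M)$. Moreover, $r^aG=\ell+O(r^{-2})$ as $r\to\infty$, for some $\ell\in\R$.
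\end{lemma}

\begin{proof}
On bounded intervals, $G$ and $G'$ are controlled by Gr\"onwall's lemma and the formula
\[
G'(r)=r^{1-k}e^{-r^2/4}\int_0^rs^{k-1}e^{s^2/4}\big(F-(\tfrac a2+V)G\big)\,ds .
\]
The function $v=r^aG$ satisfies
\begin{equation}\label{emden}
\ddot v+\big(k-2-2a+\tfrac{r^2}2\big)\dot v=\big(a(k-2-a)-r^2V\big)v+r^{a+2}F .
\end{equation}
Hence $\omega=r^2\dot v$ satisfies $\dot\omega+(k-4-2a+\frac{r^2}2)\omega=r^2O(1+|v|)$. Choose $r_0\ge1$ so that the coefficient of $\omega$ is at least $r^2/4$ for $r\ge r_0$. There $|\omega|$ decreases whenever it exceeds $C(1+|v|)$, so $|\omega(r)|\lesssim1+\sup_{[r_0,r]}|v|$. Since $v'=r^{-3}\omega$, Gr\"onwall's lemma shows that $v$ is bounded. It follows that $v'=O(r^{-3})$.
\end{proof}

For $\alpha>0$, let $Q_\alpha$ be the radial solution of $L_0Q+f(Q)=0$ in $\R^k$ with $Q_\alpha(0)=\alpha$. These profiles go back to \cite{HW}. The quantity $\frac12Q'^2+\frac m4Q^2+\frac{|Q|^{p+1}}{p+1}$ is non-increasing in $r$. Hence $Q_\alpha$ is global and $|Q_\alpha|\le\alpha$. It depends continuously on $\alpha$, locally uniformly in $y$. Regarding $Q_\alpha$ also as a function on $\R^d$, we put
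\[
\Lambda(\alpha):=\lambda_d(p|Q_\alpha|^{p-1})=\lambda_k(p|Q_\alpha|^{p-1})-\frac n2 .
\]

\begin{lemma}\label{lem:radial}
\begin{enumerate}
\item[(a)] The function $\Lambda$ is continuous, it is negative for small $\alpha$, and it tends to $+\infty$ as $\alpha\to\infty$.
\item[(b)] We have $|Q_\alpha|\lesssim\jy^{-m}$. If $k\ge2m+2$, then $Q_\alpha\asymp\jy^{-m}$, locally uniformly in $\alpha\in(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F1) and (F3), $\Lambda$ is continuous and $\Lambda(0+)=\frac{m-d}2<0$. As $\alpha\to\infty$, the functions $\alpha^{-1}Q_\alpha(\alpha^{-1/m}y)$ converge locally uniformly to the radial solution of $\Delta P+f(P)=0$ with $P(0)=1$. It suffices to find a compactly supported $\varphi\in H^1(\R^k)$ such that
\[
J(\varphi):=\int\big(p|P|^{p-1}\varphi^2-|\nabla\varphi|^2\big)>0 .
\]
Indeed, the test function $\varphi(\alpha^{1/m}y)$ in \eqref{rayleigh} then gives $\lambda_k(p|Q_\alpha|^{p-1})\gtrsim\alpha^{p-1}$ for large $\alpha$.

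If $P$ has a first zero $R$, then $J(P\one_{B_R})=(p-1)\int_{B_R}P^{p+1}>0$. Otherwise $P$ is positive and decreasing. Then $-P'\ge rP^p/k$, and so $P\lesssim r^{-m}$. As in \cite{Far}, we test with a power of $P$. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. Integration by parts gives
\[
J(P^p\chi_R)=p(p-1)\int P^{2p-2}|\nabla P|^2\chi_R^2-\int P^{2p}|\nabla\chi_R|^2 .
\]
The last integral is $O(R^{k-2m-6})$, and $k<2m+3$. Thus $J(P^p\chi_R)>0$ for large $R$.

(b) Put $v=r^mQ_\alpha$ and $H=\frac12\dot v^2-\frac12m(k-2-m)v^2+\frac{|v|^{p+1}}{p+1}$. By \eqref{emden},
\[
\dot H=-\big(k-2-2m+\tfrac{r^2}2\big)\dot v^2 .
\]
So $H$ is eventually non-increasing, and $v$ is bounded. Suppose that $k\ge2m+2$. Since $H(0+)=0$, we get $H<0$ for all $r>0$, and so $v$ has no zero. For $r\ge1$, the inequality $H\le H(1)<0$ confines $v$ to a compact subset of $(0,\infty)$. The bounds are locally uniform in $\alpha$, because $H(1)$ is continuous in $\alpha$.
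\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander} when $k=d$]
Choose $\alpha$ with $\Lambda(\alpha)=0$, and let $\bar U=Q_\alpha$. If $\bar U$ had a first zero $R$, the test function $\bar U\one_{B_R}$ would give $\Lambda(\alpha)>0$. Hence $\bar U>0$. By Lemma \ref{lem:ode}, $r^m\bar U=\ell+O(r^{-2})$. Since $(L_0+p\bar U^{p-1})\bar U=(p-1)\bar U^p>0$, Lemma \ref{lem:mp}(b) excludes $\ell=0$.
\end{proof}

For the rest of the section we assume $k<d$, so that $k\ge2m+2$. We fix a compact interval $I\subset(0,\infty)$ such that $\Lambda$ is negative at its left endpoint and positive at its right endpoint. All constants are uniform in $\alpha\in I$.

\subsection{Approximate expanders}

\begin{proposition}\label{prop:approx}
There is $C_0\ge1$ with the following property. For each integer $N\ge1$ there are constants $\eps_N\in(0,1)$ and $C_N$, and smooth positive functions $A=A_{\eps,\alpha}$ on $\R^d$, defined for $0\le\eps\le\eps_N$ and $\alpha\in I$, such that
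\begin{equation}\label{Abounds}
C_0^{-1}\le(1+|y|^2+\eps|\zeta|^2)\,pA^{p-1}\le C_0,\qquad |L_0A+A^p|\le C_N\eps^NA^p .
\end{equation}
The map $(\eps,\alpha)\mapsto A_{\eps,\alpha}$ is continuous into $C^2_{loc}(\R^d)$, and $A_{0,\alpha}=Q_\alpha(y)$.
\end{proposition}

It is essential that $C_0$ does not depend on $N$.

\begin{proof}
\emph{Step 1: A linear problem in $\R^k$.} Call $g$ \emph{of degree $a$} if $g(s,y)=s^{-a/2}G_\alpha(y/\sqrt s)$ for $s>0$, where $G_\alpha$ is radial and $\alpha\mapsto G_\alpha$ is continuous from $I$ to $C^\infty(\R^k)$. Then $\partial_sg$ is of degree $a+2$. Let $\mathcal H_a$ be the space of functions of degree $a$ such that
\[
|\partial_s^jg|\lesssim_j(s+|y|^2)^{-a/2-j}\quad\text{for all }j\ge0 .
\]
Clearly $\mathcal H_a\cdot\mathcal H_b\subset\mathcal H_{a+b}$ and $\partial_s\mathcal H_a\subset\mathcal H_{a+2}$. Put
\[
w_0=s^{-m/2}Q_\alpha(y/\sqrt s),\qquad \mathcal L=\partial_s-\Delta_y-pw_0^{p-1}.
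\]
By Lemma \ref{lem:radial}, $w_0\asymp(s+|y|^2)^{-m/2}$. For $g$ of degree $a>0$, Lemma \ref{lem:ode} says that
\begin{equation}\label{implication}
|\mathcal Lg|\lesssim(s+|y|^2)^{-a/2-1}\quad\Longrightarrow\quad|g|\lesssim(s+|y|^2)^{-a/2}.
\end{equation}
For $j\ge1$, the function $\mathcal L\partial_s^jw_0$ is a linear combination of products $w_0^{p-l}\partial_s^{j_1}w_0\cdots\partial_s^{j_l}w_0$ with $l\ge2$, $j_i\ge1$ and $\sum j_i=j$. Induction on $j$ and \eqref{implication} give $w_0\in\mathcal H_m$. By the two-sided bound on $w_0$, it follows that $w_0^c\in\mathcal H_{cm}$ for every real $c$.

Now let $a>0$ and $F\in\mathcal H_{a+2}$. Solving the radial ODE with $G_\alpha(0)=0$, we find $g$ of degree $a$ with $\mathcal Lg=F$. Since
\[
\mathcal L\partial_s^jg=\partial_s^jF+\sum_{i=1}^j\binom ji\partial_s^i(pw_0^{p-1})\,\partial_s^{j-i}g,
\]
the same induction gives $g\in\mathcal H_a$. So every $F\in\mathcal H_{a+2}$ has a preimage under $\mathcal L$ in $\mathcal H_a$.

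\emph{Step 2: The expansion.} We look for a solution of the form
\[
u(t,y,\zeta)=w(s,\sigma,y),\qquad \sigma=\eps|\zeta|^2,\quad s=t+\sigma .
\]
The chain rule gives
\begin{equation}\label{residual}
\partial_tu-\Delta u-u^p=\partial_sw-\Delta_yw-\eps\mathcal Bw-w^p,\qquad
\mathcal B=4\sigma(\partial_s+\partial_\sigma)^2+2n(\partial_s+\partial_\sigma).
\end{equation}
Let $\mathcal P_a$ be the space of finite sums $\sum_{i\ge0}\sigma^ig_i(s,y)$ with $g_i\in\mathcal H_{a+2i}$. Then $\mathcal P_a\cdot\mathcal P_b\subset\mathcal P_{a+b}$ and $\mathcal B\mathcal P_a\subset\mathcal P_{a+2}$. On the region $0\le\sigma\le s$, the elements of $\mathcal P_a$ are $O((s+|y|^2)^{-a/2})$.

The operator $\mathcal L$ commutes with multiplication by $\sigma$. By Step 1, we can therefore define $w_1,w_2,\ldots\in\mathcal P_m$ recursively so that
\[
\mathcal Lw_j=\mathcal Bw_{j-1}+\sum_{l=2}^j\binom plw_0^{p-l}\sum_{\substack{j_1+\dots+j_l=j\\ j_i\ge1}}w_{j_1}\cdots w_{j_l},
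\]
because the right-hand side belongs to $\mathcal P_{m+2}$.

Let $w=\sum_{j=0}^{N-1}\eps^jw_j$. On $0\le\sigma\le s$ we have $|w_j|\lesssim_jw_0$. Hence $\frac12w_0\le w\le2w_0$ there, if $\eps\le\eps_N$ and $\eps_N$ is small. Consider the right-hand side of \eqref{residual} as a function of $\eps$, with $(s,\sigma,y)$ fixed. Its Taylor coefficients of order less than $N$ vanish by construction. Its $N$-th derivative is $-N!\,\mathcal Bw_{N-1}-\partial_\eps^N(w^p)=O(w_0^p)$. So it is $O(\eps^Nw_0^p)$.

Finally, $u$ is self-similar. That is, $u=t^{-m/2}A(x/\sqrt t)$ with $A=u(1,\cdot)$, and at $t=1$ the left-hand side of \eqref{residual} equals $-(L_0A+A^p)$. All the claims follow.
\end{proof}

\subsection{The linearized problem}
Fix an integer $K\ge m+2C_0+4$, and apply Proposition \ref{prop:approx} with $N=8K$. Put
\[
L=L_0+pA^{p-1},\qquad \Phi_b=\jx^{-K}+\eps^K\jx^{-b},\qquad\Phi=\Phi_{m+2}.
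\]
Let $X$ be the space of continuous functions with finite norm $\norm g_X=\sup|g|/\Phi$, and let $\mathcal D=\{h\in X:L_0h\in X\}$.

\begin{lemma}\label{lem:linear}
There are $\delta,C>0$ such that the following holds whenever $0<\eps\le\delta$, $\alpha\in I$ and $|\Lambda(\alpha)|\le\delta$. For each $g\in X$ there is a unique pair $(h,\beta)\in\mathcal D\times\R$ with
\[
Lh+\beta\rho^{-1}=g,\qquad h(0)=0,
\]
and it satisfies $\norm h_X+|\beta|\le C\norm g_X$.
\end{lemma}

\begin{proof}
\emph{Step 1: Barriers.} Let $b\in\{m+1,m+2\}$. By \eqref{powers} and \eqref{Abounds}, there is $R$, independent of $\eps$ and $\alpha$, such that outside $B_R$
\[
L\jx^{-K}\le-\jx^{-K},\qquad L\jx^{-b}\le\big(pA^{p-1}-\tfrac38\big)\jx^{-b}.
\]
At points where $pA^{p-1}>\frac18$ we have $\eps\jx^2\le8C_0$, and so $\eps^K\jx^{-b}\le(8C_0\eps)^{K/2}\jx^{-K}$. For small $\eps$ it follows that $L\Phi_b\le-\frac14\Phi_b$ outside $B_R$. We claim that
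\begin{equation}\label{exterior}
\norm h_X\le\max\Big\{4\norm{Lh}_X,\ \langle R\rangle^K\max_{\overline B_R}|h|\Big\}\quad\text{for all }h\in\mathcal D .
\end{equation}
To see this, call the right-hand side $M$, and apply Lemma \ref{lem:mp}(a) to $\pm h-M\Phi$ with $\Theta=\Phi_{m+1}$.

\emph{Step 2: The a priori estimate.} Suppose that the estimate fails for every choice of $\delta$ and $C$. Then there are $\eps_j\to0$, $\alpha_j\to\alpha$ with $\Lambda(\alpha)=0$, and solutions $(h_j,\beta_j)$ with $\norm{h_j}_X+|\beta_j|=1$ and $\norm{g_j}_X\to0$. By interior estimates we may assume that $h_j\to h$ locally uniformly and that $\beta_j\to\beta$. In the limit,
\[
(L_0+pQ_\alpha^{p-1})h=-\beta\rho^{-1}\quad\text{in }\R^d,\qquad|h|\le\jx^{-K},\qquad h(0)=0 .
\]
Since $pQ_\alpha^{p-1}\le C_0$ and $K>m+2C_0$, Lemma \ref{lem:mp}(b) applies. It gives $\beta=0$ and $h\in\R\phi$, and hence $h=0$. Now \eqref{exterior} yields $\norm{h_j}_X\to0$, a contradiction.

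\emph{Step 3: Existence.} Here $\eps$ is fixed. For $b>m$ and large $C'$, the function $\Theta_b=\jx^{-b}+C'\rho^{-1}$ satisfies $L_0\Theta_b\le-c\Theta_b$ on all of $\R^d$, with $c>0$. It follows that $L_0:\mathcal D\to X$ has a bounded inverse. Existence is obtained by solving Dirichlet problems on large balls and comparing with $\Theta_{m+2}$, and uniqueness by comparing with $\Theta_{m+1}$.

The operator $A^{p-1}L_0^{-1}$ is compact on $X$, by interior estimates and because $A\to0$ at infinity. Therefore $(h,\beta)\mapsto(Lh+\beta\rho^{-1},h(0))$ is a Fredholm operator of index zero from $\mathcal D\times\R$ to $X\times\R$. It is injective by Step 2, so it is bijective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:expander} when $k<d$}
By continuity of $\Lambda$, there is an interval $[\alpha_-,\alpha_+]\subset I$ on which $|\Lambda|\le\delta$ and such that $\Lambda(\alpha_-)<0<\Lambda(\alpha_+)$. For small $\eps$, consider the rectangle
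\[
\mathcal R=[\alpha_-,\alpha_+]\times[-\eps^{7K},\eps^{7K}].
\]

\emph{Step 1: Solving up to a multiplier.} For $(\alpha,\mu)\in\mathcal R$ we look for $U=(1+\mu)A+h$ and $\beta\in\R$ such that $L_0U+U^p+\beta\rho^{-1}=0$ and $h(0)=0$. Put $E=L_0A+A^p$ and $\mathcal N(\eta)=(A+\eta)^p-A^p-pA^{p-1}\eta$. Since $LA=E+(p-1)A^p$, the equation reads
\begin{equation}\label{fixed}
Lh+\beta\rho^{-1}=-(p-1)\mu A^p-(1+\mu)E-\mathcal N(\mu A+h).
\end{equation}
By \eqref{Abounds}, with constants independent of $\eps$,
\[
A\lesssim1,\qquad\Phi\lesssim A^p\lesssim\eps^{-2K}\Phi,\qquad|E|\lesssim\eps^{8K}A^p .
\]
If $\norm h_X\le\eps^{4K}$, then $|\mu A|+|h|\lesssim\eps^{4K}A$, and so $|\mathcal N(\mu A+h)|\lesssim\eps^{8K}A^p$. On this ball, the right-hand side of \eqref{fixed} therefore has norm $O(\eps^{5K})$ in $X$. Its Lipschitz constant with respect to $h$ is $O(\eps^{4K})$. By Lemma \ref{lem:linear} and the contraction principle, \eqref{fixed} has a unique solution $(h,\beta)$ with $h(0)=0$ and $\norm h_X\le\eps^{4K}$.

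By interior estimates and this uniqueness, $\beta$ and $h$ depend continuously on $(\alpha,\mu)$, the latter in the sense of locally uniform convergence. By (F3), $\lambda(\alpha,\mu):=\lambda_d(pU^{p-1})$ is continuous on $\mathcal R$. Again by (F3), for small $\eps$ and all $|\mu|\le\eps^{7K}$,
\begin{equation}\label{signs}
\lambda(\alpha_-,\mu)<0<\lambda(\alpha_+,\mu).
\end{equation}

\emph{Step 2: Choice of the parameters.} Let $\Pi$ be the nearest point projection onto $\mathcal R$. By Brouwer's theorem, the map $(\alpha,\mu)\mapsto\Pi(\alpha-\lambda,\mu+\beta)$ has a fixed point. At that point, $\lambda>0$ would force $\alpha=\alpha_-$, and $\lambda<0$ would force $\alpha=\alpha_+$. Both are excluded by \eqref{signs}, so $\lambda=0$.

Suppose that $\beta\ne0$. Then $|\mu|=\eps^{7K}$, and $\mu$ has the sign of $\beta$. By \eqref{fixed} and the bounds of Step 1,
\[
(L_0+pU^{p-1})h=-\beta\rho^{-1}-(p-1)\mu A^p+O(\eps^{8K}A^p).
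\]
For small $\eps$, the right-hand side has a strict sign. But $\lambda_d(pU^{p-1})=0$, $U\to0$ at infinity and $|h|\lesssim\jx^{-m-2}$. This contradicts Lemma \ref{lem:mp}(b).

Hence $\beta=0$, and $\bar U:=U$ is an expander with principal eigenvalue zero. With $\eps$ now fixed, $\bar U\asymp A\asymp\jx^{-m}$. Smoothness follows from elliptic regularity. \qed

\section{Non-uniqueness for the Equation with Additive Noise}\label{sec:nonunique}

Let $\bar U$ be given by Theorem \ref{thm:expander}. From now on $L=L_0+p\bar U^{p-1}$, and $\phi$ is its positive eigenfunction, so that $L\phi=0$. Put
\[
\bar u(t,x)=t^{-m/2}\bar U(x/\sqrt t)\asymp(t+|x|^2)^{-m/2},\qquad V=p\bar u^{p-1}.
\]
Let $S(t,s)$, $0<s\le t$, be the propagator of $\partial_t-\Delta-V$. Since $0\le V\le C/t$, its kernel satisfies $0\le S(t,s)\le(t/s)^Ce^{(t-s)\Delta}$. In similarity variables, $S(t,s)$ becomes $e^{\tau L}$ with $\tau=\ln(t/s)$. This semigroup has a non-negative kernel which is symmetric with respect to $\rho\,d\xi$.

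\subsection{Slow instability of the expander}

\begin{lemma}\label{lem:semigroup}
If $1\le b<q_c$ and $\delta>0$, then $\norm{e^{\tau L}}_{L^b\to L^b}\lesssim_{b,\delta}e^{\delta\tau}$ for $\tau\ge0$.
\end{lemma}

\begin{proof}
Put $\Theta_1=\jx^{-d/b}$ and $\Theta_2=\rho^{-1}\jx^{d/b-d}$. Since $d/b>m$, \eqref{powers} gives $L\Theta_i\le0$ outside a ball. Lemma \ref{lem:mp}(a), applied to $\phi-C\Theta_2$ with $\Theta=\Theta_1$, shows that $\phi\lesssim\Theta_2\lesssim\Theta_1$.

For small $c>0$, the functions $\Psi_i=\phi+c\Theta_i\asymp\Theta_i$ satisfy $L\Psi_i\le\delta\Psi_i$ on all of $\R^d$. Hence $e^{\tau L}\Psi_i\le e^{\delta\tau}\Psi_i$. H\"older's inequality gives
\[
|e^{\tau L}g|^b\le(e^{\delta\tau}\Psi_1)^{b-1}\,e^{\tau L}\big(|g|^b\Psi_1^{1-b}\big).
\]
We multiply by $\Psi_1^{1-b}\Psi_2\rho$, integrate, and use the symmetry of the kernel:
\[
\int|e^{\tau L}g|^b\,\Psi_1^{1-b}\Psi_2\rho\le e^{b\delta\tau}\int|g|^b\,\Psi_1^{1-b}\Psi_2\rho .
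\]
Since $\Psi_1^{1-b}\Psi_2\rho\asymp1$, this is the claim.
\end{proof}

The next construction is a classical one for order-preserving flows \cite{Mat}.

\begin{lemma}\label{lem:ancient}
Equation \eqref{sim} has a classical solution $\bar U+\psi$ on $(-\infty,0]\times\R^d$ such that $0\le\psi\le\jx^{-d-1}$, $\psi(0)\not\equiv0$, and $\psi(\tau)\to0$ uniformly as $\tau\to-\infty$.
\end{lemma}

\begin{proof}
Put $\Psi=\jx^{-d-1}$. We first note that if $\bar U+\psi_*$ is a stationary solution with $0\le\psi_*\le\Psi$, then $\psi_*=0$. Indeed,
\[
L\psi_*=-\big[(\bar U+\psi_*)^p-\bar U^p-p\bar U^{p-1}\psi_*\big]\le0 .
\]
So the bracket vanishes by Lemma \ref{lem:mp}(b), and strict convexity gives $\psi_*=0$.

By convexity and \eqref{powers}, $\bar U+\Psi$ is a stationary supersolution of \eqref{sim} outside some ball $B_R$. Also by convexity, $\bar U+\phi/j$ is a stationary subsolution on $\R^d$. Let $j$ be so large that $\phi/j\le\Psi$ and $\phi/j<c_1:=\langle R\rangle^{-d-1}$. Let $\bar U+\psi_j$ be the maximal $L^\infty$ solution of \eqref{sim} with $\psi_j(0)=\phi/j$. It is non-decreasing in $\tau$. As long as $\max_{\overline B_R}\psi_j\le c_1$, comparison outside $B_R$ gives $0\le\psi_j\le\Psi$, and in particular there is no blow-up.

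The maximum reaches $c_1$ at a first finite time $\tau_j$. Otherwise $\psi_j$ would increase to a non-zero $\psi_*$ as above. Moreover $\tau_j\to\infty$, because $\norm{\psi_j(\tau)}_{L^\infty}\le e^{C\tau}\norm\phi_{L^\infty}/j$ on $[0,\tau_j]$.

By parabolic estimates, a subsequence of $\psi_j(\tau_j+\cdot)$ converges locally uniformly on $(-\infty,0]\times\R^d$. The limit $\psi$ is non-decreasing in $\tau$, satisfies $0\le\psi\le\Psi$, and has $\max_{\overline B_R}\psi(0)=c_1$. Its limit as $\tau\to-\infty$ gives a stationary solution, so it is zero. The convergence is uniform by Dini's theorem and the bound $\psi\le\Psi$.
\end{proof}

For $\theta\in[0,1]$ and $0<t\le1$, we define solutions of the deterministic equation by
\[
\bar u_\theta(t,x)=\bar u(t,x)+t^{-m/2}\psi(\ln t-\theta,x/\sqrt t).
\]
They satisfy, for every $\delta\in(0,1)$,
\begin{equation}\label{ubounds}
0<\bar u\le\bar u_\theta\lesssim(t+|x|^2)^{-m/2},\qquad \bar u_\theta^{\,p}\lesssim t^{\delta-1}|x|^{-m-2\delta}.
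\end{equation}
Take $\delta$ with $m+2\delta<d$. The equation and \eqref{ubounds} show that $\bar u(t)$ converges in $\mathscr S'$ as $t\to0$. The limit is a function $\tilde u_0\asymp|x|^{-m}$. Since $\norm{\bar u_\theta(t)-\bar u(t)}_{L^1}\lesssim t^{(d-m)/2}$, every $\bar u_\theta$ has the same limit, and
\begin{equation}\label{duhamelbar}
\bar u_\theta(t)=e^{t\Delta}\tilde u_0+\int_0^te^{(t-s)\Delta}f(\bar u_\theta(s))\,ds .
\end{equation}
The datum in Theorem \ref{thm:main} is $u_*:=\tilde u_0\one_{B_1}$.

\begin{lemma}\label{lem:separation}
Let $q_c<r<\infty$, $\kappa=\frac m2-\frac d{2r}$ and $a>1/\kappa$. If $\theta\ne\theta'$, there is no $T\in(0,1]$ such that $\bar u_\theta-\bar u_{\theta'}\in L^a(0,T;L^r)$.
\end{lemma}

\begin{proof}
The difference $D(\tau)=\psi(\tau-\theta)-\psi(\tau-\theta')$ solves $\partial_\tau D=LD+cD$, where $\norm{c(\tau)}_{L^\infty}\to0$ as $\tau\to-\infty$. It does not vanish on any half-line $(-\infty,\tau_1]$. If it did, $\psi$ would be periodic near $-\infty$, hence zero there, and then $\psi(0)\equiv0$ by forward uniqueness.

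Given $\delta>0$, choose $\tau_1$ with $D(\tau_1)\not\equiv0$ and $|c|\le\delta$ for $\tau\le\tau_1$. By comparison,
\[
|D(\tau_1)|\le e^{\delta(\tau_1-\tau)}e^{(\tau_1-\tau)L}|D(\tau)|\quad\text{for }\tau\le\tau_1 .
\]
Fix $b\in(1,q_c)$. Lemma \ref{lem:semigroup} gives $\norm{D(\tau)}_{L^b}\gtrsim e^{2\delta\tau}$. Since $D$ is bounded in $L^1$, interpolation gives $\norm{D(\tau)}_{L^r}\gtrsim e^{C\delta\tau}$, where $C$ depends only on $b$ and $r$. Thus, for small $t$,
\[
\norm{\bar u_\theta(t)-\bar u_{\theta'}(t)}_{L^r}=t^{-\kappa}\norm{D(\ln t)}_{L^r}\gtrsim t^{C\delta-\kappa}.
\]
It remains to take $\delta$ small.
\end{proof}

\subsection{Localization Procedure}
Let $q$, $r$, $W$ and $v_0$ be as in Theorem \ref{thm:main}. Interpolating with $L^q$, we may lower $r$ and assume in addition that $r<pq_c$. Put
\[
b=\frac rp\in[1,q_c),\qquad\gamma=\frac d2\Big(\frac1b-\frac1r\Big)=\frac{q_c}r\in(0,1),\qquad\kappa=\frac m2-\frac d{2r}>0 .
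\]
Then $(p-1)\kappa=1-\gamma$ and $p\kappa<1$. Fix $a$ so large that
\begin{equation}\label{choicea}
\frac pa<\min\Big\{\gamma,\,1-\gamma,\,\frac\kappa2\Big\},
\end{equation}
and let $Y_T=L^a(0,T;L^r)$. The function $u_0-\tilde u_0=v_0-\tilde u_0\one_{\{|x|\ge1\}}$ belongs to $L^r$. So by \eqref{zreg}, almost surely,
\[
Z:=z+e^{t\Delta}(u_0-\tilde u_0)\in Y_1 .
\]
We look for $u_\theta=\bar u_\theta+\eta$, where $\eta$ is a fixed point of
\[
\Gamma(\eta)=Z+\mathcal S\big[VZ+R_\theta(\eta)\big].
\]
Here
\[
\mathcal S[g](t)=\int_0^tS(t,s)g(s)\,ds,\qquad R_\theta(\eta)=f(\bar u_\theta+\eta)-f(\bar u_\theta)-V\eta .
\]

\begin{proposition}\label{prop:fixed}
There are $T_0\in(0,1]$ and $c_0,C_1>0$, independent of $\theta$ and $Z$, with the following property. If $T\le T_0$ and $T^{1/a}\norm Z_{Y_T}^{p-1}\le c_0$, then $\Gamma$ maps the ball $\norm\eta_{Y_T}\le2C_1\norm Z_{Y_T}$ into itself, with Lipschitz constant at most $\frac12$. If $\eta$ is its fixed point, then $u=\bar u_\theta+\eta$ belongs to $L^p(0,T;L^r)$ and satisfies
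\begin{equation}\label{duhamel}
u(t)=e^{t\Delta}u_0+z(t)+\int_0^te^{(t-s)\Delta}f(u(s))\,ds .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Linear estimates.} We use Lemma \ref{lem:semigroup} with $\delta=\kappa/2$ and undo the change of variables. Since $\frac d{2b}-\frac m2=\gamma-\kappa$, we get the first of the bounds
\[
\norm{S(t,s)}_{L^b\to L^b}\lesssim(t/s)^{\gamma-\kappa/2},\qquad
\norm{S(t,s)}_{L^b\to L^r}\lesssim(t-s)^{-\gamma}(t/s)^{\gamma-\kappa/2}.
\]
For the second, factor $S(t,s)$ at the time $s'=\max\{s,t/2\}$ and use $S(t,s')\lesssim e^{(t-s')\Delta}$. Substituting $s=\sigma t$, we obtain
\begin{equation}\label{Sest}
\norm{\mathcal S[g](t)}_{L^r}+t^{-\gamma}\norm{\mathcal S[g](t)}_{L^b}\lesssim\mathcal KG(t),\qquad G(s)=s^{1-\gamma}\norm{g(s)}_{L^b},
\end{equation}
where
\[
\mathcal KG(t)=\int_0^1(1-\sigma)^{-\gamma}\sigma^{\kappa/2-1}G(\sigma t)\,d\sigma .
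\]
By \eqref{choicea} and the inequalities of Minkowski and H\"older,
\begin{equation}\label{Kest}
\norm{\mathcal KG}_{L^a(0,T)}\lesssim\norm G_{L^a(0,T)},\qquad\mathcal KG(t)\lesssim t^{-p/a}\norm G_{L^{a/p}(0,t)}.
\end{equation}

\emph{Step 2: Contraction.} Since $\norm{\bar u(s)}_{L^r}^{p-1}=Cs^{\gamma-1}$, we have $s^{1-\gamma}\norm{V(s)Z(s)}_{L^b}\lesssim\norm{Z(s)}_{L^r}$. Step 1 gives $\norm{\Gamma(0)}_{Y_T}\le C_1\norm Z_{Y_T}$.

By homogeneity and continuity of $f'$, for each $\nu>0$ there is $C_\nu$ such that
\[
|f'(x+e)-f'(x)|\le\nu|x|^{p-1}+C_\nu|e|^{p-1}\quad\text{for all }x,e\in\R .
\]
We apply this with $x=\bar u$. By Lemma \ref{lem:ancient}, $\norm{\bar u_\theta(s)-\bar u(s)}_{L^r}^{p-1}=o(s^{\gamma-1})$ as $s\to0$, uniformly in $\theta$. So there is $T_0=T_0(\nu)$ such that, for $s\le T_0$,
\[
s^{1-\gamma}\norm{R_\theta(\eta_1)-R_\theta(\eta_2)}_{L^b}\le\Big(C\nu+C'_\nu s^{1-\gamma}\big(\norm{\eta_1}_{L^r}^{p-1}+\norm{\eta_2}_{L^r}^{p-1}\big)\Big)\norm{\eta_1-\eta_2}_{L^r}.
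\]
We use the first bound in \eqref{Kest} for the first term. For the second term we use the second bound, together with $t^{1-\gamma-p/a}\le1$. Fixing $\nu$ small, we get for $T\le T_0$
\[
\norm{\Gamma(\eta_1)-\Gamma(\eta_2)}_{Y_T}\le\Big(\frac14+C_2T^{1/a}\max_i\norm{\eta_i}_{Y_T}^{p-1}\Big)\norm{\eta_1-\eta_2}_{Y_T}.
\]
This proves the first claim, with $c_0=(4C_2)^{-1}(2C_1)^{1-p}$.

\emph{Step 3: The mild formula.} Since $p\kappa<1$ and $a>p$, both $\bar u_\theta$ and $u$ lie in $L^p(0,T;L^r)$. Hence $f(\bar u_\theta)$ and $f(u)$ lie in $L^1(0,T;L^b)$. Put $w=\eta-Z=\mathcal S[VZ+R_\theta(\eta)]$. On each interval $[t_0,T]$ with $t_0>0$, it is a mild solution in $L^b$ of
\[
\partial_tw-\Delta w=Vw+VZ+R_\theta(\eta)=f(u)-f(\bar u_\theta).
\]
By \eqref{Sest} and \eqref{Kest}, $\norm{w(t_0)}_{L^b}\lesssim t_0^{\gamma-p/a}\to0$ as $t_0\to0$. Therefore
\[
w(t)=\int_0^te^{(t-s)\Delta}\big(f(u)-f(\bar u_\theta)\big)\,ds .
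\]
Adding \eqref{duhamelbar} and $Z$ gives \eqref{duhamel}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The process $t^{1/a}\norm Z_{Y_t}^{p-1}$ is continuous and adapted, and it vanishes at $t=0$. Thus
\[
\cT=T_0\wedge\inf\big\{t>0:\ t^{1/a}\norm Z_{Y_t}^{p-1}\ge c_0\big\}
\]
is an almost surely positive stopping time. Let $u=u_\theta$ be given, path by path, by Proposition \ref{prop:fixed} with $T=\cT$. All time norms below are taken over $(0,\cT)$.

\emph{Step 1: Continuity in $L^q$.} Write $u=u'+u''$ with $u'=\bar u_\theta\one_{B_1}$. By \eqref{ubounds},
\[
u''\in L^a_tL^r,\qquad u'\in L^\infty_tL^c\ \text{ and }\ |u'|^p\in L^1_tL^c\quad\text{for all }1\le c<q_c .
\]
Suppose first that $r\ge pq$. If $u''\in L^a_tL^c$ for some $c\in(pq,r]$, then $f(u)\in L^1_tL^{c/p}$. Since $q<c/p<q_c$, we also have $u_0\in L^{c/p}$ and $z\in L^a_tL^{c/p}$. So \eqref{duhamel} gives $u''\in L^a_tL^{c/p}$. Starting from $c=r$, finitely many such steps and an interpolation lead to $u''\in L^a_tL^{pq}$. Hence $f(u)\in L^1_tL^q$, and $u\in C([0,\cT];L^q)$ by \eqref{duhamel}.

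If $r<pq$, then $b<q$ and $f(u)\in L^1_tL^q+L^{a/p}_tL^b$. Since $\frac d2(\frac1b-\frac1q)<\gamma<1-\frac pa$, the smoothing of the heat semigroup leads to the same conclusion. In both cases $u(0)=u_0$. Finally, $u\in L^p_{loc}$ because $r\ge p$, and \eqref{duhamel} gives the equation in distributions.

\emph{Step 2: Adaptedness.} The restriction of $\Gamma(\eta)$ to $(0,t)$ depends only on the restrictions of $\eta$ and $Z$ to $(0,t)$. On $(0,t\wedge\cT)$, the fixed point is therefore a limit of Picard iterates, each of which is a measurable function of $t\wedge\cT$ and $Z|_{(0,t)}$. By \eqref{duhamel}, $u(t\wedge\cT)$ is $\mathcal F_t$-measurable. The stopped process is continuous, so it is progressively measurable.

\emph{Step 3: The laws.} Let $\mathcal A_\theta$ be the set of all $u\in C([0,1];L^q)$ such that $u-\bar u_\theta\in Y_T$ for some $T>0$. It is a Borel set, because the norm of $Y_T$ is lower semicontinuous. By construction, $u_\theta(\cdot\wedge\cT)\in\mathcal A_\theta$ almost surely. The sets $\mathcal A_\theta$ are pairwise disjoint by Lemma \ref{lem:separation} and \eqref{choicea}.

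\emph{Step 4: Positivity.} Let $W=0$ and $v_0\ge0$. The proof of Proposition \ref{prop:fixed} applies equally with $|u|^p$ in place of $f(u)$, and we may choose the constants to suit both nonlinearities. By \eqref{duhamel}, the resulting solution satisfies $u\ge e^{t\Delta}u_0>0$. It therefore gives a fixed point for $f$ as well, and so it coincides with $u_\theta$. By \eqref{Sest} and \eqref{Kest}, $u_\theta\in L^\infty_{loc}((0,\cT];L^r)$. Since $r>q_c$ and $r\ge p$, the usual bootstrap in \eqref{duhamel} gives $u_\theta\in L^\infty_{loc}((0,\cT];L^\infty)$. \qed

\begin{remark}
The fixed point in Proposition \ref{prop:fixed} is a Lipschitz function of $Z\in Y_T$. Replace $W$ by $\eps W$, and call the solutions $u_\theta^\eps$. Then $\norm{u_\theta^\eps-u_\theta^0}_{Y_T}\to0$ almost surely as $\eps\to0$, for some random $T>0$. So each of the deterministic solutions $u_\theta^0$ is a zero-noise limit of adapted solutions.
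\end{remark}

\begin{remark}\label{rem:zero}
If $q=2p<q_c$ and $W=0$, the only mild $L^q$-solution with $u_0=0$ is $u=0$. This follows from Levine's concavity argument \cite{Lev}. Indeed, $f(u)\in C_tL^2$, so $u\in H^1_tL^2\cap L^2_tH^2$, and the energy identity holds:
\[
\tfrac12\norm{\nabla u(t)}_{L^2}^2-\tfrac1{p+1}\norm{u(t)}_{L^{p+1}}^{p+1}=-D(t),\qquad D(t)=\int_0^t\norm{\partial_su}_{L^2}^2\,ds .
\]
The function $M(t)=\int_0^t\norm u_{L^2}^2\,ds$ then satisfies $M''\ge2(p+1)D$ and $M'^2\le4MD$. So $\ln M$ is convex where $M>0$. A convex function cannot tend to $-\infty$ at a finite point. Since $M(0)=0$, we conclude that $M\equiv0$.
\end{remark}

\section{Non-existence for Rougher Noise}\label{sec:rough}

\subsection{Proof of Theorem \ref{thm:rough}(i)}
Let $O$ be an open set with compact closure in $(0,\cT)\times\R^d$. In $O$, the function $u-z$ is the sum of a smooth caloric function and the heat potential of $f(u)\one_O\in L^1$. This potential lies in $L^1_tL^p$, because $\frac d2(1-\frac1p)=q_c/p<1$. Since $u\in L^p_{loc}$, the claim follows. \qed

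\subsection{Proof of Theorem \ref{thm:rough}(ii)}
The inequality $2p<q_c$ means that $d>2m+4$. Let $\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ on $B_1$, let $\beta$ be a real Brownian motion, and put
\[
g(x)=\chi(x)|x|^{-m-1},\qquad W_t=Mg\,\beta_t .
\]
The constant $M$ is fixed in Step 2. We have $g\in H^1$, and $g\in L^c$ for $1\le c<\frac d{m+1}$. This includes $c=\frac{4p}{p+1}=\frac{2m+4}{m+1}$. By Sobolev embedding, for each $1\le r<q_c$ there is $s<1$ such that $g\in W^{-s,r}$. So $z\in C([0,1];L^r)$ by Section \ref{sec:noise}.

Suppose that $u$ is a mild $L^q$-solution and that $\mathbb P(\cT>T)>0$ for some $T\in(0,1)$. We show that the noise drives the weighted energy of Giga and Kohn \cite{GK}, centered at $(T,0)$, to $-\infty$, and that this is impossible.

\emph{Step 1: Backward similarity variables.} For $T/2\le t<T$, put
\[
T-t=e^{-s},\qquad x=e^{-s/2}y,\qquad w(s,y)=e^{-ms/2}u(t,x).
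\]
We work on the event $\{\cT>T/2\}$, and all processes are stopped at $t=\cT$. On $\{\cT>T\}$ the stopping has no effect. With a time-changed Brownian motion $\tilde\beta$, we have $dw=F\,ds+Mg_s\,d\tilde\beta_s$, where
\[
F=\Delta w-\tfrac12y\cdot\nabla w-\tfrac m2w+f(w),\qquad g_s(y)=\chi(e^{-s/2}y)|y|^{-m-1}.
\]
Let $\nu$ be the probability measure proportional to $e^{-|y|^2/4}dy$. Let $\norm\cdot$ and $(\cdot,\cdot)$ refer to $L^2(\nu)$. Then $-F$ is the gradient in $L^2(\nu)$ of
\[
\mathcal E(w)=\int\Big(\frac12|\nabla w|^2+\frac m4w^2-\frac{|w|^{p+1}}{p+1}\Big)d\nu .
\]

We shall apply It\^o's formula to $\mathcal E(w)$, and to $\int H(w)\,d\nu$ for smooth $H$ with bounded second derivative. This is justified as follows. Since $g\in H^1$, we have $z\in C_tH^1\cap L^2_tH^2$. Since $f(u)\in C_tL^{q/p}$, Duhamel's formula and maximal regularity give, for $t\ge T/2$,
\[
u-z\in C_t(W^{1,q}+W^{1,q/p})\cap L^2_t(W^{2,q}+W^{2,q/p}).
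\]
As $q/p\ge2$, each term of $F$ is locally square integrable in $s$ with values in $L^2(\nu)$. We may therefore mollify $u$ in space, apply It\^o's formula, and pass to the limit. The It\^o correction $\int|w|^{p-1}g_s^2\,d\nu$ converges by H\"older's inequality, because $u\in C_tL^{2p}_{loc}$ and $g\in L^{4p/(p+1)}$ has compact support.

\emph{Step 2: The energy tends to $-\infty$.} Since $d>2m+4$, we have $\norm{g_s}\asymp1$ and $\norm{\nabla g_s}\lesssim1$ for $s\ge0$. Choose $K>0$ such that
\[
\norm{\nabla g_s}^2+\tfrac m2\norm{g_s}^2-K\norm{g_s}^2\le-2\quad\text{for all }s\ge0 .
\]
Define $\ell>0$ by $p\ell^{p-1}=3K$, and let $H(x)=-2K\ell^2\cos(x/\ell)$. Considering the cases $|x|\le\ell$ and $|x|>\ell$ separately, we see that
\[
f'(x)+H''(x)\ge K\quad\text{for all }x\in\R .
\]
Fix $M$ with $M^2\ge1+\frac12\norm{H'}_{L^\infty}^2$. This choice does not depend on $u$ or $T$.

Put $\tilde{\mathcal E}=\mathcal E(w)-\int H(w)\,d\nu$ and $\tilde F=F+H'(w)$. It\^o's formula gives
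\begin{align*}
d\tilde{\mathcal E}&=-(\tilde F,F)\,ds+\frac{M^2}2\Big(\norm{\nabla g_s}^2+\frac m2\norm{g_s}^2-\int(f'+H'')(w)\,g_s^2\,d\nu\Big)ds+dN\\
&\le-\big(1+\tfrac12\norm{\tilde F}^2\big)\,ds+dN,
\end{align*}
where $dN=-M(\tilde F,g_s)\,d\tilde\beta_s$. The quadratic variation satisfies $d[N]\lesssim\norm{\tilde F}^2ds$. For any continuous local martingale and any $c>0$, the process $N-c[N]$ is almost surely bounded above. Since $H$ is bounded, we conclude that
\begin{equation}\label{energy}
\mathcal E(w(s))\to-\infty\quad\text{as }s\to\infty,\quad\text{almost surely on }\{\cT>T\}.
\end{equation}

\emph{Step 3: Contradiction.} Let $I=\norm w^2$. Then
\[
dI=\Big(-4\mathcal E(w)+\frac{2(p-1)}{p+1}\int|w|^{p+1}d\nu+M^2\norm{g_s}^2\Big)ds+2M(w,g_s)\,d\tilde\beta_s,
\]
and $d[I]\lesssim I\,ds$. Put $J=-\frac2{p-1}(1+I)^{-(p-1)/2}$. By It\^o's formula and Jensen's inequality,
\[
dJ\ge(1+I)^{-\frac{p+1}2}\Big(-4\mathcal E(w)-C+\frac{2(p-1)}{p+1}I^{\frac{p+1}2}\Big)ds+dN',\qquad d[N']\lesssim ds .
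\]
On $\{\cT>T\}$, \eqref{energy} shows that the drift on the right is eventually bounded below by a positive constant. Also $N'_s=o(s)$ almost surely. Hence $J\to+\infty$ on an event of positive probability, although $J\le0$. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BC} H. Brezis and T. Cazenave, \emph{A nonlinear heat equation with singular initial data}, J. Anal. Math. 68 (1996), 277--304.

\bibitem{DD} J. D\'avila and L. Dupaigne, \emph{Perturbing singular solutions of the Gelfand problem}, Commun. Contemp. Math. 9 (2007), 639--680.

\bibitem{Far} A. Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. 87 (2007), 537--561.

\bibitem{GV} V. A. Galaktionov and J. L. V\'azquez, \emph{Continuation of blowup solutions of nonlinear heat equations in several space dimensions}, Comm. Pure Appl. Math. 50 (1997), 1--67.

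\bibitem{GK} Y. Giga and R. V. Kohn, \emph{Characterizing blowup using similarity variables}, Indiana Univ. Math. J. 36 (1987), 1--40.

\bibitem{GHLL} I. Glogi\'c, M. Hofmanov\'a, T. Lange and E. Luongo, \emph{Non-uniqueness of mild solutions to supercritical heat equations}, arXiv:2501.17032.

\bibitem{HW} A. Haraux and F. B. Weissler, \emph{Non-uniqueness for a semilinear initial value problem}, Indiana Univ. Math. J. 31 (1982), 167--189.

\bibitem{HM} K. Hisa and Y. Miyamoto, \emph{Non-uniqueness of positive solutions for supercritical semilinear heat equations without scale invariance}, arXiv:2510.27098.

\bibitem{JS} H. Jia and V. \v Sver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015), 3734--3766.

\bibitem{Lev} H. A. Levine, \emph{Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$}, Arch. Rational Mech. Anal. 51 (1973), 371--386.

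\bibitem{Luo} E. Luongo, \emph{On the effect of randomization on supercritical heat equations}, arXiv:2510.24268.

\bibitem{Mat} H. Matano, \emph{Existence of nontrivial unstable sets for equilibriums of strongly order-preserving systems}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 30 (1984), 645--673.

\bibitem{MRS} F. Merle, P. Rapha\"el and J. Szeftel, \emph{On strongly anisotropic type I blow up}, arXiv:1709.04939.

\bibitem{Nai} Y. Naito, \emph{Non-uniqueness of solutions to the Cauchy problem for semilinear heat equations with singular initial data}, Math. Ann. 329 (2004), 161--196.

\bibitem{SW} P. Souplet and F. B. Weissler, \emph{Regular self-similar solutions of the nonlinear heat equation with initial data above the singular steady state}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 213--235.

\bibitem{Tor} B. T. Torebek, \emph{Nonuniqueness and failure of positivity preservation for doubly critical semilinear heat equations}, arXiv:2610.40315.

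\bibitem{Wei} F. B. Weissler, \emph{Local existence and nonexistence for semilinear parabolic equations in $L^p$}, Indiana Univ. Math. J. 29 (1980), 79--102.

\end{thebibliography}

\end{document}
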